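\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{con}[thm]{Condition}
\newtheorem{defi}[thm]{Definition}

\title{Linear and accelerated spread for the frog model with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete-time frog model on $\Z^d$, $d\ge1$. The sites hold i.i.d.\ numbers of sleeping frogs, with finite positive mean, and one active frog is planted at the origin. Active frogs perform independent irreducible random walks with a symmetric step $X$. They never die, and they wake the frogs at every site they visit. We prove that the visited region grows linearly if and only if
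\[
\int_0^\infty r\,\P\{|X|>r\}^{2/(d+1)}\,dr<\infty ,
\]
and that a shape theorem holds in this case. When $\P\{X=x\}\asymp|x|^{-d-\alpha}$, we find the activation time of a distant site up to constant factors for every $\alpha>0$. There are five regimes. At the two critical values, the time needed to reach a site at distance $r$ has order $(\log r)^{1/4}\exp(2\sqrt{d\log 2\log r})$ for $\alpha=d$, and $r(\log r)^{-(d+1)/2}$ for $\alpha=d+1$. The upper bounds come from a comparison with a percolation of shortcuts, run at a speed that varies with the scale. The lower bounds come from a decomposition at the long steps.
\end{abstract}

\section{Introduction}

Let $Q$ be a symmetric probability measure on $\Z^d$ whose support generates $\Z^d$, and let $X$ have law $Q$. Site $x$ initially holds $\eta(x)$ sleeping frogs, where the $\eta(x)$ are i.i.d.\ with mean $\lambda\in(0,\infty)$. At time $0$ an additional frog is planted at the origin, and all frogs there become active. In each unit of time every active frog makes an independent step of law $Q$ and wakes the frogs at the site where it lands. Write $T(x)$ for the time of the first visit to $x$, and put $\A_t=\{x:T(x)\le t\}$. The Euclidean norm is $|\cdot|$, and $B(x,r)$ is the set of sites within distance $r$ of $x$.

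\begin{defi}
The spread is \emph{linear} if there are constants $0<c<C$ such that a.s.\ $B(0,ct)\subset\A_t\subset B(0,Ct)$ for all large $t$. It is \emph{superlinear} if a.s.\ $\limsup_{t\to\infty}t^{-1}\max_{x\in\A_t}|x|=\infty$.
\end{defi}

We decide which of the two occurs for every $Q$, and we determine the rate of spread for the power laws
\begin{equation}\label{power}
C^{-1}|x|^{-d-\alpha}\le Q(x)\le C|x|^{-d-\alpha},\qquad x\ne0,\quad \alpha>0 .
\end{equation}

For simple random walk the spread is linear and there is a limit shape. This was shown in \cite{AMP02,AMPR01}, and in continuous time in \cite{RS04}. In continuous time a sufficiently heavy tail of $\eta$ can make the spread superlinear \cite{BK20}.

The model with steps \eqref{power} and Poisson $\eta$ was recently studied by Angel, Hermon and Shi \cite{AHS26}, in response to a conjecture of Benjamini. Set
\[
\Delta=1\big/\log_2\frac{2d}{d+\alpha},\qquad 0<\alpha<d .
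\]
For immortal frogs and $d\ge2$ they show that a torus of side $r$ is covered within time $(\log r)^{\Delta+o(1)}$ if $\alpha<d$, and within time $Cr$ if $\alpha\ge d$. They also treat frogs with a finite lifespan. Their lower bounds, $c(\log r)^\Delta$ for $\alpha<d$ and $cr$ for $\alpha>d$, have constants that depend on the lifespan. With a finite lifespan the model resembles long-range percolation, for which the exponent $\Delta$ is due to Biskup \cite{Bis04}; see also \cite{Tra10,Bis11,BL19}.

Immortal frogs turn out to be closer to long-range first-passage percolation, in which every reached site keeps sending out independent jumps from a fixed position. In dimension one, Mollison \cite{Mol72} related finite speed in that model to finite variance. For rates $|x|^{-d-\alpha}$, Chatterjee and Dey \cite{CD16} proved that the passage time over distance $r$ is $(\log r)^{\Delta+o(1)}$ for $\alpha<d$, $\exp(\Theta(\sqrt{\log r}))$ for $\alpha=d$, $r^{\alpha-d+o(1)}$ for $d<\alpha<d+1$, and linear for $\alpha>d+1$. They left open the rate at $\alpha=d+1$ and the exact condition for linear growth. Hallatschek and Fisher \cite{HF14} predicted growth laws for such epidemics, including the case $\alpha=d$, from a self-consistency relation.

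The borderline of linear growth has lately been understood for last passage percolation and greedy lattice animals. Ganguly, Ginsburg and Nam \cite{GGN24} showed how gains from many scales add up to a logarithmic correction. Baslingker, Spivak and Vir\'ag \cite{BSV26a,BSV26b} found the exact integral condition. Our criterion is an analogue of theirs, although we do not use their results.

Two features separate frogs from these models with independent weights. The jumps of one frog are tied together by its trajectory. Also, a frog may leave at once, so nothing guarantees that the neighbours of a visited site are visited soon. We deal with both by splitting the frogs into a backbone, which provides linear growth, and a reserve, which supplies fresh long jumps at every scale.

Section~\ref{sec:results} states the results. The backbone and the shortcuts are constructed in Section~\ref{sec:aux}. Section~\ref{sec:prelim} contains two preliminary lemmas and an outline of the arguments. The lower and upper bounds on activation times are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

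\section{Main results and discussion}\label{sec:results}

The first theorem needs no isotropy or regularity of $Q$. Put
\[
I(Q)=\int_0^\infty r\,\P\{|X|>r\}^{2/(d+1)}\,dr .
\]

\begin{thm}\label{thm:criterion}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If $I(Q)<\infty$, the spread is linear. Moreover, there is a deterministic norm $\mu$ on $\R^d$ such that a.s.\ $T(x)/\mu(x)\to1$ as $|x|\to\infty$.
\item[(ii)] If $I(Q)=\infty$, the spread is superlinear. If in addition $\E|X|<\infty$, there is a deterministic unit vector $u$ such that a.s.\ $T(\lfloor nu\rfloor)/n\to0$, the integer part being taken coordinatewise.
\end{enumerate}
\end{thm}

For $r\ge2$ define
\[
\tau(r)=\begin{cases}
(\log r)^{\Delta}, & 0<\alpha<d,\\[2pt]
(\log r)^{1/4}\exp\big(2\sqrt{d\log2\,\log r}\,\big), & \alpha=d,\\[2pt]
r^{\alpha-d}, & d<\alpha<d+1,\\[2pt]
r(\log r)^{-(d+1)/2}, & \alpha=d+1,\\[2pt]
r, & \alpha>d+1 .
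\end{cases}
\]

\begin{thm}\label{thm:rates}
Let $d\ge1$ and assume \eqref{power}.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $K$ such that, for all large $|x|$,
\[
\P\big\{K^{-1}\tau(|x|)\le T(x)\le K\tau(|x|)\big\}\ge1-\delta .
\]
\item[(ii)] If $\alpha>d$, the same holds with $\max_{|y|\le|x|}T(y)$ in place of $T(x)$. If $\alpha=d$, there is $C$ such that $\max_{|y|\le r}T(y)\le\tau(r)(\log r)^C$ with probability tending to one as $r\to\infty$.
\end{enumerate}
\end{thm}

The integral $I(Q)$ is finite exactly when the numbers $2^{j(d+1)}\P\{|X|>2^j\}$, raised to the power $2/(d+1)\le1$, are summable. This gives the following.

\begin{cor}\label{cor:moment}
If $I(Q)<\infty$, then $\E|X|^{d+1}<\infty$. In dimension one the spread is linear if and only if $X$ has finite variance.
\end{cor}

\begin{exa}
Let $\P\{|X|>r\}\asymp r^{-d-1}(\log r)^{-\beta}$ for large $r$. The spread is linear if and only if $\beta>(d+1)/2$, whereas $\E|X|^{d+1}<\infty$ as soon as $\beta>1$. Thus for $d\ge2$ the moment condition is not sufficient. The threshold is the same whether the long steps are isotropic or all parallel to one axis.
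\end{exa}

\begin{rmk}
For immortal frogs the transition to linear spread takes place at $\alpha=d+1$. In particular, the linear lower bound of \cite{AHS26} does not extend to an infinite lifespan when $d<\alpha\le d+1$, and a linear upper bound is not sharp anywhere in $d\le\alpha\le d+1$. At $\alpha=d$ the activation time is smaller than every power of the distance. For a finite lifespan a power law is conjectured at this point \cite{AHS26}; we do not address that conjecture. For $\alpha<d$, Theorem~\ref{thm:rates} has no $o(1)$ in the exponent, but it concerns a given site and not the covering of a whole ball.
\end{rmk}

\section{The backbone and the percolation of shortcuts}\label{sec:aux}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, $Q$ and the law of $\eta$. We write $\|\cdot\|_p$ for the $L^p$ norm, and $(S_n)$ for a walk with steps of law $Q$ and $S_0=0$.

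Give every frog its whole trajectory in advance. For a family of frogs, the \emph{passage time} from $x$ to $y$ is the infimum of $n_1+\dots+n_k$ over chains $x=x_0,\dots,x_k=y$ in which some frog of the family born at $x_{i-1}$ is at $x_i$ after $n_i$ steps. Passage times satisfy the triangle inequality and decrease when the family grows. For the family of all frogs, the passage time from $0$ to $x$ is $T(x)$.

In this section we assume the following.

\begin{con}\label{con:tail}
There is $\gamma\ge1$ such that $\P\{|X|>r\}\le Cr^{-1/\gamma}$ for all $r>0$.
\end{con}

We take $\gamma=1$ if $\E|X|<\infty$, and $\gamma=\max(1,1/\alpha)$ under \eqref{power}. Truncating the steps at $Kt^\gamma$ and using symmetry and Chebyshev's inequality, we get
\begin{equation}\label{displacement}
\P\{|S_n|>Kt^\gamma\}\le CK^{-1/\gamma},\qquad n\le t .
\end{equation}
We use the standard bound $\sup_x\P\{S_n=x\}\le Cn^{-1/2}$ \cite[\S7]{Spi76}. It shows that after $C\sqrt n$ steps the walk lies outside any given set of $n^{1/4}$ sites with probability at least $1/2$. Splitting $n$ steps into blocks of that length yields
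\begin{equation}\label{range}
\P\big\{\#\{S_0,\dots,S_n\}<n^{1/4}\big\}\le Ce^{-c\sqrt n}.
\end{equation}
Call a path $(\omega_n)$ with $\omega_0=0$ \emph{regular} if
\[
|\omega_n|\le K_0n^{3\gamma}\quad\text{and}\quad\#\{\omega_0,\dots,\omega_n\}\ge n^{1/4}/K_0\qquad\text{for all }n\ge1 .
\]
By \eqref{displacement} and \eqref{range} we can fix $K_0$ so that $(S_n)$ is regular with probability at least $1/2$, and so that the right side of \eqref{displacement} is at most $1/4$ for $K=K_0$.

At each occupied site keep only the first frog, and assign it by a fair coin to the \emph{backbone} or to the \emph{reserve}. Let $T^b$ be the passage time for the backbone. A \emph{hub} is a site with a backbone frog whose displacements form a regular path. Sites are hubs independently, with positive probability. Let $x^*$ be the hub nearest to $x$, with ties broken in a translation invariant way.

The next lemma uses the growth in stages of \cite{AMP02}. Since no local limit theorem is available, we measure distances with the heat kernel itself.

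\begin{lem}\label{lem:hit}
For all $n\ge1$ and $|y|\le n^{c}$ we have $\P\{T^b(0,y)>n\mid 0\text{ is a hub}\}\le Ce^{-n^c}$.
\end{lem}

\begin{proof}
We may take $n$ large. Let $(Y_u)$ be the walk run by a Poisson clock of rate one. Then
\[
p_u(x):=\P\{Y_u=x\}=\int e^{-u\psi(\xi)}\cos(\xi\cdot x)\,d\xi,\qquad \psi(\xi)=1-\E\cos(\xi\cdot X),
\]
where $d\xi$ is normalized measure on $[-\pi,\pi]^d$. Hence $p_u(0)=\max_xp_u(x)$ is decreasing and log-convex in $u$. By the bounds above, $cu^{-\gamma d}\le p_u(0)\le Cu^{-1/2}$ for $u\ge1$.

The interval $[n^{1/2},n^{3/4}]$ contains a geometric progression with ratio $\log^2n$ and at least $c\log n/\log\log n$ terms. By the pigeonhole principle it contains $s$ and $t=s\log^2n$ with
\begin{equation}\label{doubling}
p_s(0)\le(\log n)^Cp_t(0).
\end{equation}
Define $\rho\ge0$ by
\[
\rho(x)^2=1-\frac{p_t(x)}{p_t(0)}=\frac1{2p_t(0)}\int e^{-t\psi(\xi)}|1-e^{i\xi\cdot x}|^2d\xi .
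\]
The function $\rho$ is even and subadditive. By log-convexity,
\begin{equation}\label{rho}
\E\rho(Y_u)^2=1-\frac{p_{t+u}(0)}{p_t(0)}\le\frac ut\log\frac1{p_t(0)}\le\frac{Cu\log n}{t}.
\end{equation}
This is $o(1)$ for $u\le2s$. Taking $u=1$, and using $p_1(e)>0$ for the unit vectors $e$ of $\Z^d$, we also get $\rho(x)\le C|x|\sqrt{(\log n)/t}$. So $\rho=o(1)$ on $B(0,n^{1/6})$, and we may assume that $y$ lies in this ball.

Put
\[
k=\lceil20\gamma d\rceil,\qquad \delta=\frac1{4(k+2)},\qquad m=\lceil n^{1/10}\rceil,\qquad W=\frac{n^{-1/20}}{p_t(0)} .
\]
Then $cn^{1/5}\le W\le n^{\gamma d}$. We claim the following.
\begin{quote}
$(*)$ If $\#A\le(k+2)W$, then with probability at least $1/2$ a walk started at $x$ visits, in its first $3s$ steps, at least $m/2$ sites $z\notin A$ with $\rho(z-x)\le\delta$.
\end{quote}
To see this, observe $x+Y$ at the times $s+is/m$, $1\le i\le m$. Each observed position lies in $A$ with probability $o(1)$ by \eqref{doubling}, and violates the bound on $\rho$ with probability $o(1)$ by \eqref{rho}. The expected number of coinciding pairs is at most $Cm^2\sqrt{m/s}=o(m)$. With probability $1-o(1)$ the clock rings at most $3s$ times before time $2s$. Markov's inequality gives $(*)$.

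Let $a=1/(100\gamma)$ and $N_j=\lfloor\min(W,n^{a+j/20})\rfloor$. We construct disjoint sets $A_0,\dots,A_k$, not containing $0$, such that $\#A_j=N_j$, $\rho\le(j+1)\delta$ on $A_j$, and $T^b(0,\cdot)\le n^{5a}+3sj$ on $A_j$. Each set is chosen before the contents of its sites are inspected.

The first $n^{5a}$ steps of the regular frog at $0$ provide $A_0$. Given $A_j$, inspect its sites one by one until $N_{j+1}$ new sites have been collected. By $(*)$, each inspected site has conditional probability at least $c$ of holding a backbone frog that provides $m/2$ new sites. Since $N_{j+1}=o(mN_j)$, this stage fails with probability at most $e^{-cN_j}$.

Finally, $N_k=\lfloor W\rfloor$ and $\rho(y-x)\le1/4$ for $x\in A_k$. For such $x$ and $u\le s$,
\[
p_{t+u}(y-x)=p_t(0)\big(1-\E\rho(y-x-Y_u)^2\big)\ge p_t(0)/2 .
\]
By the strong Markov property, a walk from $x$ hits $y$ within $3t$ steps with probability at least
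\[
\frac{sp_t(0)/2}{\int_0^{2t}p_u(0)\,du}-e^{-ct}\ge\frac{csp_t(0)}{\sqrt t}.
\]
As $Wsp_t(0)/\sqrt t\ge n^{1/5}/\log^2n$, some backbone frog of $A_k$ does so, except with probability $e^{-cn^{1/6}}$. The total time is at most $n^{5a}+3sk+3t\le n$.
\end{proof}

A maximal inequality turns this into a uniform linear bound, as in stationary first-passage percolation \cite{Boi90}.

\begin{prop}\label{prop:backbone}
There are random variables $\Xi(z)$, $z\in\Z^d$, which are translation covariant functions of the backbone, such that $\|\Xi(z)\|_p\le Cp^C$ for all $p\ge1$ and, for all $x,y,z$,
\begin{equation}\label{Xi}
T^b(x^*,y)+T^b(x^*,y^*)\le\Xi(z)\,(1+|x-z|+|y-z|).
\end{equation}
\end{prop}

\begin{proof}
Let $g(x)=T^b(x^*,x)+\sum_{|e|=1}T^b(x^*,(x+e)^*)$. The distance $|x^*-x|$ has an exponential tail. Lemma~\ref{lem:hit} and a union bound over the positions of the hubs show that $g(x)$ has a stretched exponential tail. Hence $\|g(x)\|_p\le Cp^C$.

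Let $M(z)^{d+1}$ be the supremum of the averages of $g^{d+1}$ over the cubes $z+[-n,n]^d$, $n\ge1$. Wiener's maximal ergodic operator is bounded on $L^q$, uniformly in $q\ge2$ \cite[Chapter 6]{Kre85}. Therefore $\|M(z)\|_p\le Cp^C$.

Fix $x$. The function $h(y)=T^b(x^*,y^*)$ vanishes at $x$ and satisfies $|h(y)-h(y')|\le g(y)+g(y')$ for neighbours $y,y'$. Apply Morrey's inequality with exponent $d+1$ to its multilinear interpolation. It shows that the oscillation of $h$ on $z+[-n,n]^d$ is at most $CnM(z)$. On this cube we also have $g\le CnM(z)$. Since $T^b(x^*,y)\le h(y)+g(y)$, we may take $\Xi=CM$.
\end{proof}

We turn to the reserve. Put $b(j)=b_0j$ if $\E|X|<\infty$ and $b(j)=b_0j^{2\gamma}$ otherwise, where $b_0\ge1$ is so large that $\sum_{j\ge1}\P\{|X|>b(j)\}\le1/4$. A reserve frog is \emph{released at age $j$} if $j$ is the first index for which its $j$-th step is longer than $b(j)$.

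\begin{defi}
For an integer $t\ge0$, let $D_t(x,y)$ be the passage time from $x^*$ to $y^*$ for the family consisting of the backbone and the reserve frogs released at an age at most $t$. These frogs keep their entire trajectories. Let $D(x,y)$ be the passage time from $x^*$ to $y^*$ for all frogs except the planted one.
\end{defi}

Thus $D\le D_t\le D_s$ for $s\le t$, and each of these satisfies the triangle inequality. The planted frog a.s.\ visits a hub. So there is an a.s.\ finite $\zeta$ with
\begin{equation}\label{TD}
T(x)\le\zeta+D(0,x)+\Xi(x)\qquad\text{for all }x .
\end{equation}

The next lemma provides an independent percolation of \emph{shortcuts} $y\to y+Z_y$ that can be added to $D_s$.

\begin{lem}\label{lem:shortcut}
There are a lattice $\LL=L\Z\times\Z^{d-1}$ and numbers $2\le\kappa_p\le Cp^C$, $p\ge1$, such that
\begin{equation}\label{linear}
\|D_0(x,y)\|_p\le\kappa_p|x-y|
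\end{equation}
and the following holds. For any integers $0\le s<t$ there is an i.i.d.\ family $Z=(Z_y)_{y\in\LL}$ of vectors in $\Z^d$, independent of $D_s$, with
\begin{align}
\P\{Z_y=z\}&\ge\tfrac14(t-s)Q(z)\qquad\text{for }|z|>b(t),\label{Zlaw}\\
\E\big[D_t(y,y+Z_y)^p\,\big|\,Z\big]^{1/p}&\le\kappa_pt^\gamma .\label{Zcost}
\end{align}
\end{lem}

\begin{proof}
The bound \eqref{linear} follows from \eqref{Xi}. Let $\mathcal F$ be generated by the backbone, the positions and first $s$ steps of the reserve frogs, and the entire trajectories of those released by age $s$. Then $D_s$ is $\mathcal F$-measurable.

Call a site \emph{ready} if it holds a reserve frog that is not released by age $s$ and whose displacement at age $s$ is at most $K_0s^\gamma$. Sites are ready independently, with probability at least $q=\P\{\eta>0\}/4$. Fix $L\ge2/q$. For $y\in\LL$ let $f(y)=y+ne_1$, where $n\ge0$ is minimal such that $\{y,y+e_1,\dots,y+ne_1\}$ contains as many ready sites as points of $\LL$. This is the usual matching of brackets, so $f$ is an $\mathcal F$-measurable injection into the ready sites. By Chernoff's bound, $|f(y)-y|$ has an exponential tail, uniformly in $s$.

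Let $X^y_j$, $j>s$, be the remaining steps of the frog at $f(y)$. These variables are i.i.d.\ with law $Q$, and the $\sigma$-algebra $\mathcal G$ that they generate is independent of $\mathcal F$. Put $Z_y=X^y_j$ if the following three conditions hold, and $Z_y=0$ otherwise:
\begin{itemize}
\item the frog is released at an age $j\in(s,t]$;
\item $|X^y_{s+1}+\dots+X^y_{j-1}|\le K_0t^\gamma$;
\item the path $\omega_n=X^y_{j+1}+\dots+X^y_{j+n}$ is regular.
\end{itemize}
For $|z|>b(t)$, each $j\in(s,t]$ contributes at least $\frac12\cdot Q(z)\cdot\frac12$ to $\P\{Z_y=z\}$. This proves \eqref{Zlaw}.

Now condition on $\mathcal G$ and suppose that $Z_y=z\ne0$. At age $j$ the frog is at a site $w$ with $|w-y-z|\le|f(y)-y|+2K_0t^\gamma$. Let $\sigma$ be the first $n$ for which $w+\omega_n$ is a hub. The hubs are independent of $\mathcal G$, so a union bound over the possible values of $w$ gives
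\[
\P\{\sigma>n\mid\mathcal G\}\le Ce^{-cn}+C(n+t^\gamma)^de^{-cn^{1/4}} .
\]
The conditional $L^p$ norm of $\sigma$ is therefore at most $C(p+\log t)^4$. Travel along the backbone from $y^*$ to $f(y)$, follow the reserve frog to the hub $w+\omega_\sigma$, and use the backbone again. By \eqref{Xi},
\[
D_t(y,y+z)\le\Xi(y)\big(1+|f(y)-y|\big)+t+\sigma+\Xi(y+z)\big(1+|f(y)-y|+2K_0t^\gamma+K_0\sigma^{3\gamma}\big).
\]
H\"older's inequality gives \eqref{Zcost}.
\end{proof}

The lemma will always be used in the following way. Select $N$ shortcuts as a function of $Z$, and connect $x$ to $y$ through them by $N+1$ \emph{legs}, measured with $D_s$. By independence and Minkowski's inequality,
\begin{equation}\label{chain}
\E[D_t(x,y)^p\mid Z]^{1/p}\le N\kappa_pt^\gamma+\sum_{\text{legs }(v,v')}\|D_s(v,v')\|_p ,
\end{equation}
where each norm on the right is computed with its endpoints held fixed.

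\section{Preliminaries and outline of the proofs}\label{sec:prelim}

\begin{lem}\label{lem:mu}
Under Condition~\ref{con:tail}, the limit $\mu(x)=\lim_n\E D(0,nx)/n$ exists for $x\in\Z^d$. It extends to a continuous, subadditive and positively homogeneous function on $\R^d$. Almost surely, as $|x|\to\infty$,
\[
D(0,x)=\mu(x)+o(|x|)\qquad\text{and}\qquad T(x)\le\mu(x)+o(|x|).
\]
\end{lem}

\begin{proof}
Kingman's theorem gives $D(0,nx)/n\to\mu(x)$ a.s.\ and in mean. The extension exists by the triangle inequality and \eqref{linear}. Choose $K$ with $\P\{\Xi(0)\le K\}>0$. By the ergodic theorem, a.s.\ every $x$ is within distance $o(|x|)$ of a site $z$ with $\Xi(z)\le K$. By \eqref{Xi}, both $D(x,y)$ and $D(y,x)$ are then at most $K|x-y|+o(|x|)$, uniformly in $y$. Approximation by finitely many rational directions proves the first formula. The second follows from \eqref{TD}, because $\Xi(x)=o(|x|)$ by the Borel--Cantelli lemma.
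\end{proof}

At $\alpha=d$ both bounds rest on an approximate solution of the relation $U^2\asymp U*U$, which is the self-consistency relation of \cite{HF14}. For a parameter $A\in\R$ and large $t$ put
\[
\phi(t)=\log t-\tfrac12\log\log t+A,\qquad F(t)=\frac{\phi(t)^2}{4\log2}.
\]
Then
\begin{equation}\label{Fder}
F'(t)\sim\frac{\log t}{2t\log2},\qquad F''(t)\sim-\frac{\log t}{2t^2\log 2}.
\end{equation}
Continue $F$ by a tangent line to an increasing concave function on $[0,\infty)$, and let $U=e^F$.

\begin{lem}\label{lem:U}
For $t\ge t_0(A)$ the following hold, with constants that do not depend on $A$.
\begin{enumerate}
\item[(a)] $U(t/2)^2\asymp e^{-A}t^{-1}\sqrt{\log t}\;U(t)^2$.
\item[(b)] The ratio $U(t/2+h)U(t/2-h)/U(t/2)^2$ is at most $\exp(-ch^2t^{-2}\log t)$ for $|h|\le t/2$, and at least $c$ for $|h|\le t/\sqrt{\log t}$.
\end{enumerate}
Moreover, for fixed $A$ and $n$, we have $U(t/n)=U(t)\,t^{-\frac12\log_2n+o(1)}$, and $U^{-1}(r^d)\asymp\tau(r)$ when $\alpha=d$.
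\end{lem}

\begin{proof}
Since $\phi(t)-\phi(t/2)=\log2+O(1/\log t)$, we have $F(t)-F(t/2)=\phi(t)/2+O(1)$, which is (a). For $|h|\le t/4$, (b) follows from \eqref{Fder}. The ratio decreases in $|h|$ by concavity, which covers larger $|h|$. The formula for $U(t/n)$ follows by integrating $F'$. Finally, $U(t)=r^d$ means that $t/\sqrt{\log t}=e^{-A}\exp(2\sqrt{d\log2\log r})$, and then $\sqrt{\log t}\asymp(\log r)^{1/4}$.
\end{proof}

Here is the reason for the exponent $2/(d+1)$; this paragraph is only motivation. Suppose that steps shorter than $r$ produce a speed $v$. While the front crosses a box of side $r$, the frogs in it make about $\pi=v^{-1}r^{d+1}\P\{|X|>r\}$ longer steps. Over a distance $r/\eps$, a path can move sideways by a small multiple of $r/\sqrt\eps$ and still profit from one such step. The resulting tube contains about $\eps^{-(d+1)/2}$ boxes. So this scale should increase the speed by a fraction $\eps\asymp\pi^{2/(d+1)}$. The speed stays bounded when these fractions are summable over dyadic $r$, that is, when $I(Q)<\infty$.

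Lemma~\ref{lem:slow} shows that a scale gains no more than this, and Lemma~\ref{lem:tube} shows that the gain is achieved. In the latter we chain together, through an auxiliary percolation, the displacements of frogs that beat a prescribed speed. Comparisons of this kind were used for heavy-tailed $\eta$ in \cite{BK20}, with a constant speed, and in \cite{BDK22}, with a varying one. Collecting gains in thin cylinders at many scales appears in \cite{GGN24}. For $\alpha<d+1$ we use a single long step at the top scale. This leads to the binary constructions and volume recursions of \cite{Bis04,Tra10,Bis11,CD16}, which we refine at $\alpha=d$.

\section{Proof of the lower bounds}\label{sec:lower}

We first decompose the process at its long steps. We then treat $\alpha>d$ and Theorem~\ref{thm:criterion}(i) by exponential weights, and $\alpha\le d$ by a recursion for the expected volume.

In the \emph{$r$-model}, $0<r\le\infty$, a frog is removed when it attempts a step longer than $r$. Let $T_r$ denote the activation times in this model, and put $g_r(x,u)=\P\{T_r(x)=u\}$. Let $e_r(x,u)$ be the expected number of active frogs at $x$ at time $u$, and let $Q_r(z)=Q(z)\mathbf 1\{|z|\le r\}$. Since $T_r(y)$ does not depend on the frogs born at $y$,
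\begin{equation}\label{er}
e_r(\cdot,u)=Q_r^{*u}+\lambda\sum_{v=0}^ug_r(\cdot,v)*Q_r^{*(u-v)} .
\end{equation}
Credit each site $x\ne0$ to one of the frogs that reach it first, using a fixed ordering of the frogs. Follow this frog back to its birthplace, and repeat. We obtain the \emph{route} to $x$, a path from $0$ whose number of steps is the activation time of $x$.

\begin{lem}\label{lem:decomp}
Let $r<r'\le\infty$ and
\[
J(z,u)=\sum_ye_r(y,u-1)\,(Q_{r'}-Q_r)(z-y),\qquad u\ge1 .
\]
In the $r'$-model, for $n\ge1$,
\[
\P\{T_{r'}(x)\le t,\text{ the route to $x$ has at least $n$ steps longer than }r\}\le\sum_{u\le t}(J^{*n}*g_{r'})(x,u),
\]
where the convolutions are in space and time.
\end{lem}

\begin{proof}
Call a step long if its length is in $(r,r']$. Take independent copies of all the data of the model, including the planted frog. Index them by the words of length at most $n$ whose letters are names of frogs. We build the $r'$-model so that every active frog is attached to a copy, starting with the copy of the empty word.

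Suppose that a frog attached to a copy $v$ of length less than $n$, and named $a$ in that copy, makes a long step to $z$. We then centre the copy $va$ at $z$ and attach the frog to it. From then on it follows the planted trajectory of $va$. When a site is first visited, its frogs are read from the copy to which the credited frog is attached, and they are attached to that copy. No variable is read twice, and the next variable to be read is determined by the past. So this process has the law of the $r'$-model.

A route with at least $n$ long steps passes through copies $\varnothing,a_1,a_1a_2,\dots,a_1\cdots a_n$. Its $i$-th piece consists of short steps of frogs of the copy $a_1\cdots a_{i-1}$, followed by the first long step of $a_i$. Run that copy on its own as an $r$-model. There $a_i$ attempts the same step, at a time no larger than the duration of the piece. In an $r$-model, the expected number of frogs that attempt a long step to $z$ at time $u$ is $J(z,u)$. Similarly, the final piece lasts at least as long as the activation time of its endpoint in the $r'$-model of the last copy. The copies along a word are independent, so a union bound over words proves the lemma.
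\end{proof}

\begin{lem}\label{lem:slow}
Suppose that $\E|X|<\infty$. There is $c_1>0$ with the following property. Let $r_0\ge1+2\E|X|$ and $r_{j+1}=2(1+\eps_j)r_j$, where $\eps_j>0$. Assume that
\begin{equation}\label{slowcond}
\pi_j:=2^jr_j^d\,\P\{|X|>r_j\}\le c_1(\eps_j\wedge1)^{(d+1)/2},\qquad j\ge0 .
\end{equation}
Then for all $j$ and $x$,
\begin{equation}\label{slow}
\P\{T(x)\le2^j\}\le C\big(e^{-|x|/r_j}+\pi_j\big).
\end{equation}
\end{lem}

\begin{proof}
We show by induction that
\begin{equation}\label{laplace}
\E\exp(-2^{-j}T_{r_j}(x))\le2e^{-|x|/r_j}\qquad\text{for all }x .
\end{equation}
For $j=0$ this follows from $T_r(x)\ge|x|/r$. Assume it for $j$, and write $r=r_j$, $r'=r_{j+1}$, $\eps=\eps_j$ and $t=2^{j+1}$. Set
\[
G(x)=\E e^{-T_r(x)/t},\qquad G'(x)=\E e^{-T_{r'}(x)/t},\qquad \tilde J(z)=\sum_ue^{-u/t}J(z,u).
\]
Jensen's inequality gives $G(x)\le\sqrt2\,e^{-|x|/(2r)}$. If the route to $x$ has no step longer than $r$, then $T_{r'}(x)=T_r(x)$. Hence Lemma~\ref{lem:decomp} with $n=1$ gives
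\begin{equation}\label{renewal}
G'\le G+\tilde J*G' .
\end{equation}

Let $|\xi|\le1/r'$. Comparing the sum with an integral and passing to polar coordinates,
\[
\sum_xG(x)e^{\xi\cdot x}\le Cr^d\int_{S^{d-1}}\Big(1-\frac{|\theta_1|}{1+\eps}\Big)^{-d}d\theta\le Cr^d(\eps\wedge1)^{-(d+1)/2}.
\]
By symmetry, the bound $\cosh a\le1+|a|$ for $|a|\le1$, and $r'\ge tr_0$,
\[
\sum_zQ_r(z)e^{\xi\cdot z}\le1+|\xi|\,\E|X|\le e^{1/(2t)} .
\]
Inserting these bounds into \eqref{er}, we find
\[
\sum_z\tilde J(z)e^{\xi\cdot z}\le\Big(1+\lambda\sum_xG(x)e^{\xi\cdot x}\Big)\Big(\sum_{u\ge0}e^{-u/(2t)}\Big)\,e\,\P\{|X|>r\}\le\frac{C\pi_j}{(\eps\wedge1)^{(d+1)/2}} .
\]
Choose $c_1$ so that this is at most $1/4$. Taking $\xi=0$ and using $G'\le1$, we may iterate \eqref{renewal} to get $G'\le\sum_{n\ge0}\tilde J^{*n}*G$. Since $G(y)e^{\xi\cdot y}\le\sqrt2$ for all $y$, it follows that
\[
G'(x)e^{\xi\cdot x}\le\tfrac43\sqrt2<2 .
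\]
Taking $\xi$ of length $1/r'$ in the direction of $x$ completes the induction.

If $T(x)\le2^j$, then either $T_{r_j}(x)\le2^j$, or some frog is removed in the $r_j$-model by time $2^j$. By \eqref{laplace}, the first event has probability at most $2e\cdot e^{-|x|/r_j}$. Summing this bound over $x$ shows that the expected number of frogs woken by time $2^j$ in the $r_j$-model is at most $Cr_j^d$. So the second event has probability at most $C\pi_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
By Corollary~\ref{cor:moment}, $\E|X|^{d+1}<\infty$. Take $r_0=M$ and
\[
\eps_j=2^{-j-3}+C_1(M2^j)^2\,\P\{|X|>M2^j\}^{2/(d+1)},\qquad C_1=(2^d/c_1)^{2/(d+1)} .
\]
Since $I(Q)<\infty$, we have $\sum_j\eps_j\le1/2$ for large $M$. Then $M2^j\le r_j\le2M2^j$, so \eqref{slowcond} holds and $\pi_j\to0$. By \eqref{slow}, $\P\{T(x)\le c|x|\}\le1/2$ for large $|x|$. Lemma~\ref{lem:mu} now gives $\mu(x)\ge c|x|$.

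It remains to prove that a.s.\ $T(x)\ge\mu(x)-o(|x|)$. Almost surely, uniformly over the frogs born in $B(0,n)$, including the planted one, the following hold as $n\to\infty$:
\begin{enumerate}
\item[(a)] during its first $n$ steps the frog stays within distance $o(n)$ of its birthplace;
\item[(b)] for every $j\le n$ it visits a hub at some age in $[j,j+\sqrt n]$.
\end{enumerate}
Indeed, the Baum--Katz theorem \cite{BK65} states that a centred walk with $\E|X|^{d+1}<\infty$ satisfies $\sum_nn^{d-1}\P\{\max_{j\le n}|S_j|>\delta n\}<\infty$ for every $\delta>0$. This gives (a), by the Borel--Cantelli lemma along powers of $2$. For (b), use \eqref{range} and the fact that hubs away from a frog's birthplace are independent of its path. The failure probability for a given frog and a given $j$ is at most $Ce^{-cn^{1/8}}$.

Fix $\delta>0$. Suppose that, for some large $n$, a site with $\mu>(1+\delta)n$ is visited by time $n$. Let $x$ be an earliest such site. It is reached by a frog born in $\{\mu\le(1+\delta)n\}\subset B(0,Cn)$. By (a) and (b), this frog visits a hub $h$ with $|h-x|=o(n)$, $|h|=O(n)$ and $T(h)\le n+o(n)$.

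The route to $h$ uses the planted frog only in an initial piece, possibly empty. By (a), this piece ends at a site $y$ with $|y|=o(n)$. Hence by \eqref{Xi},
\[
D(0,h)\le T^b(0^*,y)+T(h)\le n+o(n).
\]
On the other hand, $D(0,h)=\mu(h)+o(n)\ge(1+\delta)n-o(n)$, a contradiction. Thus $\A_n\subset\{\mu\le(1+\delta)n\}$ for all large $n$. Together with Lemma~\ref{lem:mu} this gives $T(x)/\mu(x)\to1$. Finally, $\mu$ is even, because $T(x)$ and $T(-x)$ have the same law.
\end{proof}

This also proves Theorem~\ref{thm:rates} for $\alpha>d+1$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rates}]
It suffices to consider (i).

\emph{The case $d<\alpha\le d+1$.} For $\alpha<d+1$ take $r_j=M2^{j/(\alpha-d)}$. Then $\eps_j$ is a positive constant and $\pi_j\le CM^{d-\alpha}$. For $\alpha=d+1$ take $r_j=M2^j(j+1)^{(d+1)/2}$. Then $\eps_j\ge1/(j+1)$ and $\pi_j\le CM^{-1}(j+1)^{-(d+1)/2}$. In both cases \eqref{slowcond} holds for large $M$. Let $j$ be maximal with $Mr_j\le|x|$. Then $2^j\ge c(M)\tau(|x|)$, and the right side of \eqref{slow} is arbitrarily small if $M$ is large.

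\medskip
For the other two cases put $V(t)=\E\#\A_t$ for integers $t\ge0$. This is finite, by comparison with a branching process. By \eqref{er}, $\sum_ye_r(y,u)\le(1+\lambda)V(u)$. So for $r'=\infty$,
\[
\sup_zJ(z,u)\le Cr^{-d-\alpha}V(u-1),\qquad\sum_zJ(z,u)\le Cr^{-\alpha}V(u-1).
\]
Use the first bound for one factor in Lemma~\ref{lem:decomp} and the second for the others. We obtain
\begin{equation}\label{conv}
\P\{T(x)\le t,\text{ the route has at least $n$ steps longer than }r\}\le C^nr^{-d-n\alpha}V^{*(n+1)}(t-n).
\end{equation}
We will also use that, for each $q>d$,
\begin{equation}\label{sum}
\sum_x\min\big(1,(R/|x|)^q\big)\le C_q(1+R^d).
\end{equation}

\emph{The case $\alpha<d$.} A route to $x\ne0$ with at most $t$ steps has a step longer than $|x|/(2t)$. Hence
\begin{equation}\label{onejump}
\P\{T(x)\le t\}\le C(t/|x|)^{d+\alpha}V^{*2}(t-1).
\end{equation}
Put $\beta=2d/(d+\alpha)\in(1,2)$, $a=1/\Delta=\log_2\beta$ and $\Phi(k)=\log V(k-1)$. By \eqref{sum} and \eqref{onejump},
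\[
\Phi(k)\le C_2\log k+\frac\beta2\max_{i+j=k,\ i,j\ge1}\big(\Phi(i)+\Phi(j)\big),\qquad k\ge2 .
\]
Let $C_3=2C_2/(\beta-1)$. We claim that $\Phi(k)\le Kk^a-C_3\log k$ if $K$ is large, and argue by induction.

If $i,j\ge k/4$, use $\frac\beta2(i^a+j^a)\le k^a$ together with $C_2\log k-\beta C_3\log(k/4)\le-C_3\log k$. The latter holds for $k\ge k_0$, where $k_0$ does not depend on $K$. If $\min(i,j)<k/4$, then $\frac\beta2(i^a+j^a)\le(1-c)k^a$, and it suffices that $cKk^a\ge(C_2+C_3)\log k$. A large $K$ ensures this, and also covers $k<k_0$.

Now \eqref{onejump} gives $\P\{T(x)\le t\}\le C|x|^{-d-\alpha}e^{Ct^a}$, which tends to zero for $t\le c(\log|x|)^\Delta$.

\medskip
\emph{The case $\alpha=d$.} Let $n+1=4^{d+2}$. On a route to $x$ with at most $t$ steps, the steps longer than $|x|/(2t)$ have total length at least $|x|/2$. So either there are at least $n$ of them, or one of them is longer than $|x|/(2n)$. By \eqref{conv},
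\[
\P\{T(x)\le t\}\le C|x|^{-2d}V^{*2}(t-1)+C(t/|x|)^{d(n+1)}V^{*(n+1)}(t-n).
\]
For large $t$, Lemma~\ref{lem:U} and the concavity of $F$ give
\begin{gather*}
U^{*2}(t-1)\le\frac{Ct}{\sqrt{\log t}}\,U(t/2)^2\le Ce^{-A}U(t)^2,\\
t^{d(n+1)}U^{*(n+1)}(t-n)\le\Big(t^{d+1}U\Big(\frac t{n+1}\Big)\Big)^{n+1}\le\big(t^{-1/2}U(t)\big)^{n+1}.
\end{gather*}
Therefore, if $K\ge1$ and $V\le KU$ on $\{0,\dots,t-1\}$, then
\begin{equation}\label{critical}
\P\{T(x)\le t\}\le Ce^{-A}\Big(\frac{KU(t)}{|x|^d}\Big)^2+C\Big(\frac{KU(t)}{\sqrt t\,|x|^d}\Big)^{n+1},
\end{equation}
where $C$ depends on neither $A$ nor $K$. By \eqref{sum}, $V(t)\le C+C(e^{-A/2}+t^{-1/2})KU(t)$. Fix $A$ large, and then $t_1$ large, so that this is at most $KU(t)$ for all $t\ge t_1$ and $K\ge1$. Choose $K$ so that $V\le KU$ up to time $t_1$. By induction, \eqref{critical} holds for all $t\ge t_1$.

Let $t$ be the largest integer with $U(2t)\le|x|^d$. By Lemma~\ref{lem:U}, $t\asymp\tau(|x|)$ and $U(t)/|x|^d\to0$. Hence $\P\{T(x)\le t\}\to0$.
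\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

By \eqref{TD} it is enough to bound $D$. We first use one shortcut in each step of a recursion, which is the right strategy for $\alpha<d+1$. We then use many aligned shortcuts, which gives the case $\alpha=d+1$ and Theorem~\ref{thm:criterion}(ii).

\subsection{One shortcut at a time}

Assume \eqref{power}, and set $m_p(r,t)=\sup_{|x-y|\le r}\|D_t(x,y)\|_p$.

\begin{lem}\label{lem:binary}
There is $C_4$ such that, for $s<t$, $p\ge1$ and $R\ge r\ge C_4b(t)$,
\[
m_p(R,t)\le\Big(2+\frac{CR}r\exp\Big(-\frac{c(t-s)r^{2d}}{pR^{d+\alpha}}\Big)\Big)m_p(r,s)+\kappa_pt^\gamma .
\]
\end{lem}

\begin{proof}
Let $|x-y|\le R$. For each $w\in\LL\cap B(x,r)$, at least half of the sites of $B(y,r)$ are at a distance from $w$ that lies in $(b(t),3R]$. By \eqref{Zlaw}, some shortcut leads from $B(x,r)$ to $B(y,r)$, except with probability $\exp(-c(t-s)r^{2d}R^{-d-\alpha})$. If there is one, apply \eqref{chain} with $N=1$. Otherwise use $\|D_s(x,y)\|_p\le C(R/r)m_p(r,s)$.
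\end{proof}

\begin{prop}\label{prop:binary}
Let $r\ge3$ and $|x-y|\le r$.
\begin{enumerate}
\item[(a)] If $\alpha<d$, then $\E D(x,y)\le C\tau(r)$.
\item[(b)] If $\alpha=d$, then $\|D(x,y)\|_p\le Cp^C\tau(r)(\log r)^C$ for all integers $p\ge1$.
\item[(c)] If $d<\alpha<d+1$, then $\|D(x,y)\|_p\le C(p)\tau(r)$ for all $p\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we apply Lemma~\ref{lem:binary} along sequences $(r_k,t_k)$, and write $m_k=m_p(r_k,t_k)$.

(a) Take $p=1$, $t_k=k$ and $r_k^{d+\alpha}=r_{k-1}^{2d}/\log^2r_{k-1}$. With $\beta=2d/(d+\alpha)$ we have $\log r_k\le\beta^k\log r_0$. Hence, for large $r_0$,
\[
\beta^{-k}\log r_k\ge\log r_0-2\sum_{j\ge0}\beta^{-j}\log(\beta^j\log r_0)\ge\tfrac12\log r_0 ,
\]
and the lemma applies at every step. It gives $m_k\le(2+Ck^{-2})m_{k-1}+Ck^\gamma$. So $m_k\le C2^k\le C(\log r_{k-1})^\Delta$.

(b) Here $\gamma=1$. For $k\ge4$ take $t_k=p2^k$ and $r_k=C_5p^2\prod_{i=4}^k(2^i/i^2)^{1/(2d)}$. Since $b(t)\le b_0t^2$, the lemma applies if the constant $C_5$ is large. It gives
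\[
m_k\le\big(2+C2^ke^{-ck^2}\big)m_{k-1}+\kappa_pp2^k ,
\]
so $m_k\le Cp^Ck2^k$. As $\log r_k\ge\frac{\log2}{4d}k^2-Ck\log k$, we have $r_k\ge r$ for some $k$ with $k\log2\le2\sqrt{d\log2\log r}+C\log\log r$.

(c) Again $\gamma=1$, and now $b$ is linear. With $a=\alpha-d\in(0,1)$, take $r_k=4^{k/a}r_0$ and $t_k=\lceil Mr_k^a\rceil$. The exponential in the lemma is at most $e^{-cM/p}$. Choose $M$ so that the factor in front of $m_{k-1}$ is at most $3$. Then choose $r_0$ so that $r_{k-1}\ge C_4b(t_k)$ for all $k\ge1$. We get $m_k\le3m_{k-1}+C(p)4^k$, and so $m_k\le C(p)4^k$.
\end{proof}

To remove the logarithmic loss at $\alpha=d$, we let the two legs share the available time unequally. If no shortcut is found, we enlarge the target gradually.

\begin{prop}\label{prop:critical}
If $\alpha=d$, then $\E D(0,x)\le C\tau(|x|)$ for $|x|\ge2$.
\end{prop}

\begin{proof}
Put $R(t)=U(t)^{1/d}$ and $s(t)=\lfloor t/\log t\rfloor$. We will choose $A$ very negative, then $t_0$ large, then $K\ge\kappa_1$, and show that
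\begin{equation}\label{claim}
m_1(R(t),s(t))\le Kt\qquad\text{for all real }t\ge t_0/3 .
\end{equation}
By Lemma~\ref{lem:U} this suffices. By \eqref{linear}, a large $K$ gives \eqref{claim} on $[t_0/3,t_0]$. So let $t>t_0$ and assume \eqref{claim} on $[t/3,2t/3]$.

Write $s=s(t)$ and $s'=s(2t/3)\le3s/4$. Then $m_1(R(u),s')\le Ku$ for $u\in[t/3,2t/3]$. Take $Z$ from Lemma~\ref{lem:shortcut} for the ages $s'<s$, and fix $x,y$ with $|x-y|\le R(t)$.

Let $n=\lfloor\sqrt{\log t}\rfloor$ and $u_i=t/2+is$ for $|i|\le n+2$. These numbers are $(1+o(1))t/2$. By \eqref{Fder}, $e\le U(u_i)/U(u_{i-1})\le e^2$. In particular, the disjoint shells
\[
\Sigma_i=\{w\in\LL:R(u_{i-1})<|w-x|\le R(u_i)\},\qquad1\le i\le n,
\]
satisfy $\#\Sigma_i\ge cU(u_i)$. For $0\le j\le n$, let $E_j$ be the event that for some $i$ a shortcut leads from $\Sigma_i$ to $B(y,R(u_{j-i-2}))$.

All these shortcuts have length at most $3R(t)$. The radii are much larger than $b(s)$, because $R$ grows faster than any power. By \eqref{Zlaw} and Lemma~\ref{lem:U}, the expected number of shortcuts that realize $E_j$ is at least
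\[
\frac{cs}{U(t)^2}\sum_{i=1}^nU(u_i)U(u_{j-i-2})\ge\frac{c\,s\,n\,e^j\,U(t/2)^2}{U(t)^2}\ge ce^{j-A},
\]
where $c$ does not depend on $A$. Hence $\P(E_j^c)\le\exp(-ce^{j-A})$. Fix $A<0$ so that the sum of these bounds over $j\ge0$ is at most $1/2$.

The events $E_j$ increase with $j$. On $E_j$, \eqref{chain} gives
\[
\E[D_s(x,y)\mid Z]\le Ku_i+Ku_{j-i-2}+\kappa_1s\le K(t-s)+jKs .
\]
On $E_n^c$ use \eqref{linear}. Altogether,
\[
\E D_s(x,y)\le K(t-s)+Ks\sum_{j=0}^{n-1}\P(E_j^c)+\kappa_1R(t)\exp(-ce^n).
\]
The last term tends to zero, since $\log R(t)=O(\log^2t)$. So the right side is at most $Kt$ when $t_0$ is large, which proves \eqref{claim}.
\end{proof}

\subsection{Many aligned shortcuts}

In this subsection we assume only that $\E|X|<\infty$, so $\gamma=1$ and $b(t)=b_0t$. The current speed is described by a norm $\nu$ that comes from an inner product $\langle\cdot,\cdot\rangle$ on $\R^d$. The ordinary scalar product is still written with a dot.

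\begin{lem}\label{lem:tube}
Fix $p\ge1$ and $K\ge2$. For every large enough $M$ there are $\eps_0\in(0,1/2)$ and an integer $\Lambda\ge2$ with the following property. Let $\nu\le K|\cdot|$, let $s\ge1$ and $t\ge2s$ be integers, and suppose that
\[
\|D_s(v,v')\|_p\le\nu(v'-v)+t\qquad\text{for all }v,v' .
\]
Given $x\ne y$, put $H=Mt$, $w=(y-x)/\nu(y-x)$ and $\Gamma=\{z:\langle z,w\rangle\ge H,\ \nu(z)\le KH\}$. If
\begin{equation}\label{epscond}
0\le\eps\le\eps_0\min\Big\{1,\big(t\,Q(\Gamma)\vol\{\nu\le H\}\big)^{2/(d+1)}\Big\},
\end{equation}
then $\|D_t(x,y)\|_p\le(1-\eps)\nu(y-x)+\Lambda t$.
\end{lem}

\begin{proof}
We may assume that $\eps>0$. Lengths and orthogonality in this proof refer to $\nu$. Put
\[
\ell=\nu(y-x),\qquad R=\frac H{20\eps},\qquad n=\Big\lfloor\frac\ell{3R}\Big\rfloor .
\]
For small $\eps_0$ we have $KH\le\sqrt{HR}/10\le R/2$. Consider the disjoint cylinders
\[
\big\{x+\theta w+h:\ (3i-2)R\le\theta\le(3i-1)R,\ h\perp w,\ \nu(h)\le\sqrt{HR}/10\big\},\qquad1\le i\le n .
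\]
Their length and radius are at least $M$, while a fundamental cell of $\LL$ has diameter at most $K(L+d)$. So for large $M$ each contains at least $c\eps^{-(d+1)/2}\vol\{\nu\le H\}$ points of $\LL$.

Take $Z$ from Lemma~\ref{lem:shortcut}. If $M>Kb_0$, every $z\in\Gamma$ has $|z|\ge H/K>b(t)$, and hence $\P\{Z_v\in\Gamma\}\ge tQ(\Gamma)/8$. By \eqref{epscond} with $\eps_0$ small, each cylinder contains a point $v$ with $Z_v\in\Gamma$ with probability at least $1/2$, independently of the others. Choose one such point in every cylinder that has one. Let $N$ be their number, and travel from $x$ to $y$ through these shortcuts in order.

If $N\ge1$, every leg has a component of at least $R-KH\ge R/2$ along $w$, and an orthogonal component of length at most $3\sqrt{HR}/10$. Its length therefore exceeds its component along $w$ by at most $H/10$. This conclusion also holds if $N=0$. The components along $w$ add up to at most $\ell-NH$. For $M\ge10(1+\kappa_p)$, \eqref{chain} gives
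\[
\E[D_t(x,y)^p\mid Z]^{1/p}\le\ell-NH+(N+1)(H/10+t)+N\kappa_pt\le\ell-NH/2+H .
\]
Now $\E N\ge n/2$ and $\|N-\E N\|_p\le C(p)\sqrt n$. Hence
\[
\|D_t(x,y)\|_p\le\ell-nH/4+C(p)H\sqrt n+H\le\ell-nH/5+C'(p)H .
\]
Since $nH/5\ge\eps\ell-H$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:log}
Assume \eqref{power} with $\alpha=d+1$. Then $\|D(x,y)\|_p\le C(p)\tau(|x-y|)$ for $p\ge1$ and $|x-y|\ge2$.
\end{prop}

\begin{proof}
Constants may depend on $p$. Use Lemma~\ref{lem:tube} with $K=\kappa_p$ and $t_k=\Lambda^k$. We construct increasing speeds $v_k$ such that
\[
\|D_{t_k}(x,y)\|_p\le|y-x|/v_k+t_{k+1}\qquad\text{for all }x,y .
\]
By \eqref{linear} we can start with $v_0=1/\kappa_p$. Given $v_k$, take $\nu=|\cdot|/v_k$, $s=t_k$ and $t=t_{k+1}$. Since $v_kH\ge M/K$ is large, $Q(\Gamma)\ge c(v_kH)^{-d-1}$ in every direction $w$. Also $\vol\{\nu\le H\}\ge c(v_kH)^d$. So \eqref{epscond} allows $\eps=cv_k^{-2/(d+1)}$, and we may take
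\[
v_{k+1}=v_k\big(1+cv_k^{-2/(d+1)}\big).
\]
Then $v_k^{2/(d+1)}$ increases by at least a constant at each step, and $v_k\ge ck^{(d+1)/2}$. For large $|x-y|$, take the largest $k$ with $t_{k+1}\le\sqrt{|x-y|}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rates}]
The case $\alpha>d+1$ was settled in Section~\ref{sec:lower}. For $\alpha\le d+1$, part (i) follows from \eqref{TD}, Markov's inequality, and Propositions~\ref{prop:binary}, \ref{prop:critical} and~\ref{prop:log}.

For (ii), recall that the maximum of $n$ variables has $L^p$ norm at most $n^{1/p}$ times the largest of their norms. If $\alpha=d$, apply this to $D(0,y)+\Xi(y)$, $|y|\le r$, with $p=\lceil\log r\rceil$, and use Proposition~\ref{prop:binary}(b).

If $d<\alpha\le d+1$, let $a=\min(\alpha-d,1/2)$, so that $\tau(2^i)\le C2^{-a(k-i)}\tau(2^k)$ for $1\le i\le k$. Fix $p>d/a$. Join $0$ to each $y\in B(0,2^k)$ through successive approximations of $y$ in the grids $2^i\Z^d$. At level $i$ there are at most $C2^{(k-i)d}$ possible links, each of length at most $C2^i$. Therefore
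\[
\Big\|\max_{|y|\le2^k}\big(D(0,y)+\Xi(y)\big)\Big\|_p\le C\sum_{i=1}^k2^{(k-i)d/p}\tau(2^i)+C2^{kd/p}\le C\tau(2^k),
\]
and \eqref{TD} completes the proof.
\end{proof}

For a general $Q$ the long steps may favour some directions. We then improve the speed in one direction and give up a little in the others.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
If $\E|X|=\infty$, the planted frog alone satisfies $\limsup|S_n|/n=\infty$ a.s. So assume that $\E|X|<\infty$. For a cone $\mathcal C$ put
\[
q_j(\mathcal C)=4^j\,\P\{X\in\mathcal C,\ 2^j<|X|\le2^{j+1}\}^{2/(d+1)} .
\]
The function $a\mapsto a^{2/(d+1)}$ is subadditive, so $I(Q)=\infty$ implies $\sum_jq_j(\R^d)=\infty$. By subadditivity again and compactness of the sphere, there is a unit vector $u$ such that
\[
\sum_jq_j(\mathcal C_\delta)=\infty\quad\text{for every }\delta>0,\qquad\text{where }\mathcal C_\delta=\big\{z\ne0:\big|z/|z|-u\big|\le\delta\big\}.
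\]
By Lemma~\ref{lem:mu} it suffices to show that $\mu(u)=0$. Suppose instead that $\beta:=\mu(u)>0$, and put
\[
K'=\kappa_1^2/\beta,\qquad\delta=\beta/(4K'),\qquad K=\max(K',16K'/\beta).
\]
Take $M,\eps_0,\Lambda$ from Lemma~\ref{lem:tube} with $p=1$. Choose an arithmetic progression $(j_k)_{k\ge0}$, with difference at least $\log_2\Lambda$, such that $\sum_kq_{j_k}(\mathcal C_\delta)=\infty$. Put $r_k=2^{j_k}$ and $t_k=\lfloor\beta r_k/(4M)\rfloor$. After dropping finitely many terms, $t_0\ge1$. Then $t_{k+1}\ge\Lambda t_k$ and $\beta r_k/8\le Mt_k\le\beta r_k/4$.

We construct norms
\[
\nu_k(x)^2=a_k^2(x\cdot u)^2+\bar a_k^2\,|x-(x\cdot u)u|^2,\qquad a_k\le\bar a_k,\quad a_k\bar a_k\le\kappa_1^2,
\]
such that
\begin{equation}\label{ellipse}
\E D_{t_k}(x,y)\le\nu_k(y-x)+t_{k+1}\qquad\text{for all }x,y .
\end{equation}
By \eqref{linear} we can start with $a_0=\bar a_0=\kappa_1$. Assume \eqref{ellipse} for some $k$. It implies $\mu\le\nu_k$, so $a_k\ge\beta$. Consequently $\beta|\cdot|\le\nu_k\le K'|\cdot|$.

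Consider Lemma~\ref{lem:tube} with $\nu=\nu_k$, $s=t_k$ and $t=t_{k+1}$. For $x\ne y$ let $\sigma=\langle w,u\rangle/\nu_k(u)=a_k\,w\cdot u$. If $\sigma\ge1/2$, then every $z\in\mathcal C_\delta$ with $r_{k+1}<|z|\le2r_{k+1}$ satisfies
\[
\langle z,w\rangle\ge|z|(\beta/2-K'\delta)=\beta|z|/4\ge H,\qquad\nu_k(z)\le2K'r_{k+1}\le KH .
\]
So all these $z$ lie in $\Gamma$. If $\sigma\le-1/2$, their negatives do, and $Q$ is symmetric. Also $t\vol\{\nu_k\le H\}\ge c'r_{k+1}^{d+1}$. Thus for $|\sigma|\ge1/2$ the lemma applies with
\[
\eps_k=\eps_0\min\{1,c''q_{j_{k+1}}(\mathcal C_\delta)\},
\]
where $c',c''>0$ do not depend on $k$.

Set $a_{k+1}^2=(1-3\eps_k/4)a_k^2$ and $\bar a_{k+1}^2=(1+\eps_k/4)\bar a_k^2$. The two constraints on the coefficients are preserved, and
\[
\nu_{k+1}(w)^2=1+\eps_k(1/4-\sigma^2).
\]
If $|\sigma|<1/2$, then $\nu_{k+1}(w)\ge1$, and \eqref{ellipse} for $k+1$ follows from $D_{t_{k+1}}\le D_{t_k}$. If $|\sigma|\ge1/2$, it follows from Lemma~\ref{lem:tube}, because $\nu_{k+1}(w)\ge1-\eps_k$.

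The construction therefore continues for all $k$. Since $\sum_k\eps_k=\infty$, we have $a_k\to0$. This contradicts $a_k\ge\beta$.
\end{proof}

\begin{thebibliography}{AMPR01}

\bibitem[AHS26]{AHS26}
O.~Angel, J.~Hermon, and Y.~Shi.
The heavy-tailed frog model.
arXiv:2608.00399, 2026.

\bibitem[AMP02]{AMP02}
O.~S.~M. Alves, F.~P. Machado, and S.~Yu. Popov.
The shape theorem for the frog model.
\emph{Ann. Appl. Probab.}, 12(2):533--546, 2002.

\bibitem[AMPR01]{AMPR01}
O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov, and K.~Ravishankar.
The shape theorem for the frog model with random initial configuration.
\emph{Markov Process. Relat. Fields}, 7(4):525--539, 2001.

\bibitem[BDK22]{BDK22}
V.~Bezborodov, L.~Di~Persio, and P.~Kuchling.
Explosion and non-explosion for the continuous-time frog model.
arXiv preprint, 2022.

\bibitem[Bis04]{Bis04}
M.~Biskup.
On the scaling of the chemical distance in long-range percolation models.
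\emph{Ann. Probab.}, 32(4):2938--2977, 2004.

\bibitem[Bis11]{Bis11}
M.~Biskup.
Graph diameter in long-range percolation.
\emph{Random Structures Algorithms}, 39(2):210--227, 2011.

\bibitem[BK65]{BK65}
L.~E. Baum and M.~Katz.
Convergence rates in the law of large numbers.
\emph{Trans. Amer. Math. Soc.}, 120:108--123, 1965.

\bibitem[BK20]{BK20}
V.~Bezborodov and T.~Krueger.
Linear and superlinear spread for continuous-time frog model.
arXiv:2008.10585, 2020.

\bibitem[BL19]{BL19}
M.~Biskup and J.~Lin.
Sharp asymptotic for the chemical distance in long-range percolation.
\emph{Random Structures Algorithms}, 55(3):560--583, 2019.

\bibitem[Boi90]{Boi90}
D.~Boivin.
First passage percolation: the stationary case.
\emph{Probab. Theory Relat. Fields}, 86(4):491--499, 1990.

\bibitem[BSV26a]{BSV26a}
J.~Baslingker, D.~Spivak, and B.~Vir\'ag.
The shape function of last passage percolation up to constants.
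arXiv:2611.24319, 2026.

\bibitem[BSV26b]{BSV26b}
J.~Baslingker, D.~Spivak, and B.~Vir\'ag.
Sharp integral condition for linear growth of greedy lattice animals.
arXiv:2611.24341, 2026.

\bibitem[CD16]{CD16}
S.~Chatterjee and P.~S. Dey.
Multiple phase transitions in long-range first-passage percolation on square lattices.
\emph{Commun. Pure Appl. Math.}, 69(2):203--256, 2016.

\bibitem[GGN24]{GGN24}
S.~Ganguly, V.~Ginsburg, and K.~Nam.
Last passage percolation in hierarchical environments.
arXiv:2411.08018, 2024.

\bibitem[HF14]{HF14}
O.~Hallatschek and D.~S. Fisher.
Acceleration of evolutionary spread by long-range dispersal.
\emph{Proc. Natl. Acad. Sci. USA}, 111(46):E4911--E4919, 2014.

\bibitem[Kre85]{Kre85}
U.~Krengel.
\emph{Ergodic Theorems}.
De Gruyter, Berlin, 1985.

\bibitem[Mol72]{Mol72}
D.~Mollison.
The rate of spatial propagation of simple epidemics.
In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~3, pages 579--614, 1972.

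\bibitem[RS04]{RS04}
A.~F. Ram\'{\i}rez and V.~Sidoravicius.
Asymptotic behavior of a stochastic combustion growth process.
\emph{J. Eur. Math. Soc.}, 6(3):293--334, 2004.

\bibitem[Spi76]{Spi76}
F.~Spitzer.
\emph{Principles of Random Walk}.
Springer, New York, second edition, 1976.

\bibitem[Tra10]{Tra10}
P.~Trapman.
The growth of the infinite long-range percolation cluster.
\emph{Ann. Probab.}, 38(4):1583--1608, 2010.

\end{thebibliography}

\end{document}
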